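# Order Statistics Determine a Chaotic Interval Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a topologically mixing, piecewise monotone interval map is uniquely determined by the distributions of the $k$th largest of $n$ successive iterates. For any continuous map with a fully supported invariant measure, an explicit linear combination of these distributions has strict local extrema at the unstable periodic points. No invariant density is needed, and the criterion is stable under measurement noise. Where the order densities are regular, we obtain their jumps in closed form and read off the period, rank and multiplier of a periodic point. We also show that a mixing piecewise monotone map is determined by the fixed point sets of its iterates.

---

Unstable periodic orbits organize chaotic motion. Entropies, dimensions and natural measures can be computed from them [1,2], and they serve as targets in the control of chaos [3]. Many procedures have been devised to find them, either from equations of motion or from time-ordered data [1,4,5]. It is less clear how much of the dynamics survives when the time order is discarded. The invariant density alone retains little, since infinitely many maps share the same one [6].

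In this letter we show that for mixing piecewise monotone maps nothing is lost by sorting blocks of iterates. It is even enough to know the distribution of each rank separately.

Balakrishnan, Nicolis and Nicolis [7] found that the density of the largest of $n$ iterates has jumps at certain periodic points. Valsakumar, Satyanarayana and Kanmani [8] considered all ranks. They stated, with an outline of proof, that for a continuous invariant density the order densities jump exactly at the interior unstable periodic points of period less than $n$. They also noted that the jumps are masked by a discontinuous invariant density and weakened by noise. In the limit of long blocks, the multiplier of a periodic point is known to enter through the extremal index [9]. Recently Fuhrmann, Gröger and Passeggi [10] proved that a mixing interval map is determined by its periodic orbits, given as subsets of the interval. Their theorem does not settle our question, because the jumps mark individual points and do not say which of them share an orbit. We remove the need for this grouping in the piecewise monotone case.

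Let $f$ be a continuous map of $I=[a,b]$ into itself, with an invariant Borel probability measure $\mu$. Let $X_0$ have law $\mu$ and put $X_j=f^j(X_0)$. Write $M_n^1\ge\dots\ge M_n^n$ for the sorted values of $X_0,\dots,X_{n-1}$, and $F_n^k(t)=\Pr(M_n^k\le t)$. For $m\ge1$ define

$$C_m=S_{m+1}-2S_m+S_{m-1}-F_1^1,\qquad S_n=\sum_{k=1}^n(k-1)F_n^k,\quad S_0=0. \tag{1}$$

The first result locates periodic points.

**Theorem 1.** *We have $C_m(t)=\Pr(X_0\le t<X_m)$. If $\mu$ has full support, then $C_m$ is strictly increasing on every interval where $f^m(x)>x$, strictly decreasing on every interval where $f^m(x)<x$, and continuous at every fixed point of $f^m$.*

Thus every interior local extremum of $C_m$ is a fixed point of $f^m$. Conversely, an interior fixed point $p$ of $f^m$ is a strict local minimum if $(f^m)'(p)>1$, and a strict local maximum if $(f^m)'(p)<1$.

Call $f$ *piecewise monotone* if it is continuous and $I$ is a finite union of intervals on which it is strictly monotone. The maximal such intervals are its *laps*, and their common endpoints are its *turning points*. The second result gives the jumps of the densities $\rho_n^k$ of $M_n^k$.

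**Theorem 2.** *Let $f$ be piecewise monotone and let $\mu$ have density $\rho$. Let $p$ have least period $l$ and be the $r$th largest point of its cycle, with $\rho(p)>0$. Assume that every $y\in\bigcup_{j\ge0}f^{-j}(p)$ lies in $(a,b)$, that $f$ is $C^1$ near $y$ with $f'(y)\ne0$, and that $\rho$ is continuous at $y$. Assume that $\Lambda=(f^l)'(p)$ satisfies $|\Lambda|>1$. Then the $\rho_n^k$ have versions with one-sided limits at $p$, and the formal series $Z_\pm=\sum_{n\ge1}\sum_{k=1}^n\rho_n^k(p\pm)\,u^{k-1}v^{n-k}$ satisfy*

$$\frac{Z_+}{Z_-}=\frac{(1-\sigma vW)(1-\theta uW)}{(1-\sigma uW)(1-\theta vW)},\qquad W=u^{r-1}v^{l-r},\quad \sigma=\operatorname{sgn}\Lambda,\quad\theta=\frac1{|\Lambda|}. \tag{2}$$

*No density jumps at $p$ for $n\le l$, and at least one jumps for every $n>l$. For $n=l+1$ only $\rho_{l+1}^r$ and $\rho_{l+1}^{r+1}$ jump, by $\kappa\rho(p)$ and $-\kappa\rho(p)$ respectively, where $\kappa=(1-\Lambda)/|\Lambda|$.*

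The first jump therefore reveals $l$, $r$ and the signed multiplier $\Lambda=1/(1-|\kappa|)$.

Recall that $f$ is (topologically) *mixing* if, for all nonempty open $U$ and $V$, the set $f^n(U)$ meets $V$ for all large $n$. Our main result recovers the map itself.

**Theorem 3.** *Let $f$ and $g$ be piecewise monotone maps of $I$, each with a fully supported invariant probability measure. Suppose that they have the same $F_n^k$ for all $1\le k\le n<\infty$. Then $f^2=g^2$. If $f$ is mixing, then $f=g$.*

No smoothness is assumed, and the numbers of laps need not be known. Examples at the end show that mixing, continuity and the use of unbounded $n$ are all necessary.

As an illustration, take the logistic map $\lambda x(1-x)$ at $\lambda=4$. In the coordinate $y=(2/\pi)\arcsin\sqrt x$ it becomes the tent map $T(y)=1-|2y-1|$, which preserves Lebesgue measure. One finds $C_1=\min(y/2,\,1-y)$ and

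$$C_2=\begin{cases}3y/4,&0\le y\le 2/5,\\ (1-y)/2,&2/5\le y\le 2/3,\\ y/4,&2/3\le y\le4/5,\\ 1-y,&4/5\le y\le1.\end{cases} \tag{3}$$

The two maxima of $C_2$ form the cycle $x=(5\mp\sqrt5)/8$, and the minimum is the fixed point $x=3/4$. At $y=4/5$ we have $l=2$, $r=1$ and $\Lambda=-4$, so Theorem 2 gives jumps $5/4$ and $-5/4$ for $k=1,2$. This agrees with the two closed forms in [8]. Those are the distribution functions $F_3^1$ and $F_3^2$, and their slopes in $y$ change there from $7/4$ to $3$ and from $5/4$ to $0$.

For $\lambda<4$ the invariant density can be very irregular, but this does not affect Theorem 1. Nor does it matter if the support consists of several bands. Suppose that $J$ is a closed interval in the support with $f^m(J)\subset J$. Then $\mu(f^{-m}J\setminus J)=0$. Hence on $J$ the function $C_m$ equals a constant plus $\mu(J)$ times the crossing probability of $f^m|_J$, and Theorem 1 applies on $J$.

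Jumps, in contrast, can mislead even when $\rho$ is constant. The piecewise linear map through $(0,0)$, $(\frac18,\frac12)$, $(\frac12,1)$, $(\frac58,\frac12)$, $(1,0)$ preserves Lebesgue measure. Near $t=\frac12$, the value $F_2^1(t)$ is the left preimage of $t$, so $\rho_2^1$ jumps from $\frac14$ to $\frac34$. Yet $\frac12\mapsto1\mapsto0$ is not periodic. The "only if" statement of [8] thus needs a smoothness hypothesis, whereas Theorem 1 needs none.

Since (1) involves only distribution functions, it also tolerates noise. Suppose that $f$ has Lipschitz constant $L$ and that $\mu$ is at least $\rho_0>0$ times Lebesgue measure. Let $f^m(x)-x$ change sign at $p$ and have no other zero in a closed interval $U$ around $p$. Suppose that each $F_n^k$ in (1) is known with uniform error at most $\epsilon$. Then any point $\tilde p$ where the estimated $C_m$ attains the corresponding extremum over $U$ satisfies

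$$|\tilde p-p|\le 4m^2L^m\epsilon/\rho_0 . \tag{4}$$

Measurement errors of size at most $\eta$, however correlated, move each $M_n^k$ by at most $\eta$. They therefore contribute at most $(m+1)\sup_t\mu([t,t+\eta])$ to $\epsilon$. With $K$ independent blocks, the sampling error in each $F_n^k$ exceeds $\epsilon'$ with probability at most $2e^{-2K\epsilon'^2}$ [11].

We now give the proofs.

**Proof of Theorem 1 and of (4).** With ties broken arbitrarily, the $k$th largest entry of a block is the smaller member of exactly $k-1$ pairs. By stationarity,

$$S_n=\sum_{j=1}^{n-1}(n-j)G_j,\qquad G_j(t)=\Pr\big(\min(X_0,X_j)\le t\big).$$

The second difference in (1) is therefore $G_m$. Subtracting $F_1^1(t)=\Pr(X_m\le t)$ leaves $\Pr(X_0\le t<X_m)$. For $s<t$ it follows that

$$C_m(t)-C_m(s)=\Pr(s<X_0\le t<X_m)-\Pr(X_0\le s<X_m\le t). \tag{5}$$

Suppose that $f^m>t$ on $[s,t]$. The first term in (5) is then $\Pr(s<X_0\le t)=\Pr(s<X_m\le t)$, so

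$$C_m(t)-C_m(s)=\Pr(X_0>t,\ s<X_m\le t).$$

Some $x>t$ has $f^m(x)\le s$. Otherwise $f^m$ would map $[s,b]$ into $[s',b]$ for some $s'>s$, and invariance would force $\mu((s,s'))=0$. By the intermediate value theorem, the open set $\{x>t: s<f^m(x)<t\}$ is mapped onto $(s,t)$. It is nonempty, so the increment is positive.

If instead $f^m<s$ on $[s,t]$, the first term in (5) vanishes, and the mirror argument shows that the second is positive. Any compact interval on which $f^m(x)-x$ has no zero splits into finitely many intervals of one of these two kinds. This proves strict monotonicity.

The function $C_m$ is right continuous, and its jump at $p$ is $\Pr(X_0=p<X_m)-\Pr(X_0<p=X_m)$. If $f^m(p)=p$, the first term is zero. So is the second, because $f^{-m}(p)$ contains $p$ and has the same measure as $\{p\}$.

Under the hypotheses of (4), the open set above has Lebesgue measure at least $(t-s)L^{-m}$, and likewise in the mirror case. Hence $|C_m(t)-C_m(p)|\ge\rho_0L^{-m}|t-p|$ on $U$. The coefficients in (1) have total absolute value at most $2m^2$, so $|C_m(\tilde p)-C_m(p)|\le4m^2\epsilon$. This gives (4). ∎

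**Proof of Theorem 2.** Put $w_t(x)=u$ for $x>t$ and $w_t(x)=v$ for $x<t$. Fix $n$ and take $t\ne p$ close to $p$. For $i<n$, the preimages of $t$ under $f^i$ are given by finitely many $C^1$ inverse branches, one through each point of $f^{-i}(p)$. Also $f^j(t)\ne t$ for $1\le j<n$, so a block contains $t$ at most once. Summing over the position $i$ of $t$ in the block and changing variables gives

$$\sum_k\rho_n^k(t)u^{k-1}v^{n-k}=\sum_{i=0}^{n-1}\mathcal B_i(t)\,\mathcal A_{n-1-i}(t), \tag{6}$$

where

$$\mathcal A_j(t)=\prod_{s=1}^{j}w_t(f^st),\qquad \mathcal B_i(t)=\sum_{y\in f^{-i}(t)}\frac{\rho(y)}{|(f^i)'(y)|}\prod_{s=0}^{i-1}w_t(f^sy).$$

We compute the limits as $t\to p\pm$. If $\mathcal A_\pm=\sum_j\mathcal A_j(p\pm)$ and $\mathcal B_\pm=\sum_i\mathcal B_i(p\pm)$, then (6) says that $Z_\pm=\mathcal A_\pm\mathcal B_\pm$.

In $\mathcal A_j$, the factors with $l\nmid s$ equal $w_p(f^sp)$, and their product over one period is $W$. For $s=ql$, the difference $f^s(t)-t$ has the sign of $\sigma^q(t-p)$. With $\Pi=\sum_{j=0}^{l-1}\prod_{s=1}^jw_p(f^sp)$ we get

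$$\mathcal A_+=\frac{\Pi}{1-uW}\quad(\sigma=1),\qquad \mathcal A_+=\frac{\Pi\,(1+vW)}{1-uvW^2}\quad(\sigma=-1).$$

For $\mathcal A_-$, exchange the displayed $u$ and $v$, leaving $\Pi$ and $W$ unchanged. In both cases $\mathcal A_+/\mathcal A_-=(1-\sigma vW)/(1-\sigma uW)$.

In $\mathcal B_i$, split the orbit of each $y\in f^{-i}(p)$ at its first visit to $p$. The initial segments contribute a series $Q$ with constant term $\rho(p)$, and $Q$ is the same from both sides. Each later circuit of the cycle contributes $\theta W$, times one factor for its starting point near $p$. That point is the image of $t$ under a contracting inverse branch fixing $p$, so it is closer to $p$ than $t$ is. The factor is therefore $v$ for $t>p$ and $u$ for $t<p$. Hence $\mathcal B_+=Q/(1-\theta vW)$ and $\mathcal B_-=Q/(1-\theta uW)$, which proves (2).

The lowest-order term of $Z_+-Z_-$ is $\rho(p)(\sigma-\theta)(u-v)W$. It has degree $l$, which gives the assertions for $n\le l+1$. Finally, apply $u\partial_u$ to the logarithm of (2) at $u=v$, where $Z_\pm=\rho(p)/(1-u)^2$. This shows that $\sum_k(k-1)\rho_n^k$ jumps by

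$$\rho(p)\sum_{1\le q<n/l}(n-ql)(\sigma^q-\theta^q).$$

For $n>l$ this is positive if $\sigma=1$. It is negative if $\sigma=-1$, since $\sum_q(-1)^q(n-ql)$ is an alternating sum of decreasing terms that begins with a negative one. ∎

Theorem 3 rests on the following purely topological statement.

**Theorem 4.** *Let $f$ and $g$ be mixing piecewise monotone maps of $I$. Then $f=g$ if*

$$(f^n(x)-x)\,(g^n(x)-x)\ge0\qquad\text{for all }x\in I,\ n\ge1. \tag{7}$$

*The same conclusion holds if $\operatorname{Fix}(f^n)=\operatorname{Fix}(g^n)$ for all $n\ge1$.*

The signs of $f^n(x)-x$ are called the left-right behaviour of $x$ in [10]. It is shown there that they determine a cycle of prime length whose point set is already known. Our argument is different and does not use that lemma.

From now on "monotone" means strictly monotone, and $|A|$ is the length of an interval $A$. A mixing interval map has a dense set of periodic points and a dense set of points with dense orbit [12]. If it is also piecewise monotone, two more facts are known.

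(P1) For each $\epsilon>0$ there is $n$ such that $f^j(A)=I$ whenever $j\ge n$ and $|A|\ge\epsilon$ [12,13].

(P2) The map is conjugate, by an increasing homeomorphism, to a piecewise linear map with slopes $\pm\beta$, where $\beta>1$ [14]. In particular, each lap of $f^n$ contains at most one fixed point of $f^n$.

Assume (7). Conjugating both maps by the same increasing homeomorphism, we may suppose that $f$ has slopes $\pm\beta$. For a threshold $c$, put

$$K_c=\{(x,y)\in I^2:\ (f^n(x)-c)(g^n(y)-c)\ge0\ \text{ for all }n\ge0\}.$$

The set $K_c$ is forward invariant under $f\times g$, and $\{(c,x,y):(x,y)\in K_c\}$ is closed. Condition (7) says that $(c,c)\in K_c$ for every $c$.

For $c\in(a,b)$, a *$c$-chart* is a continuous monotone map $\psi$, defined on a nondegenerate closed interval, whose graph lies in $K_c$. We will show that near each point there is exactly one $c$-chart, that it depends continuously on $c$, and that mixing then forces it to be the identity.

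Call a pair $\alpha,\gamma:V\to I$ of continuous monotone maps on a nondegenerate closed interval *admissible* in either of two cases:

(i) $\alpha=f^N|_V$ and $\gamma=g^N|_V$ for some $N\ge0$;

(ii) $(\alpha(x),\gamma(x))\in K_c$ for all $x\in V$, for some fixed $c\in(a,b)$.

**Lemma 1.** *For each $\epsilon>0$ there is $\delta>0$ such that, for every admissible pair, $|\alpha(V)|<\delta$ implies $|\gamma(V)|<\epsilon$, and $|\gamma(V)|<\delta$ implies $|\alpha(V)|<\epsilon$.*

*Proof.* Put $\tau(x)=x$ in case (i) and $\tau(x)=c$ in case (ii). For $n\ge1$ we have $(f^n\alpha-\tau)(g^n\gamma-\tau)\ge0$ on $V$. Moreover, $f^n\alpha-\tau$ has at most one zero on each lap of $f^n\alpha$; in case (i) this is (P2).

Choose $n\ge1$ from (P1) for $g$ and $\epsilon/4$. Choose $\delta$ so that an interval shorter than $\delta$ contains at most one turning point of $f^n$. Suppose that $|\alpha(V)|<\delta$ and $|\gamma(V)|\ge\epsilon$. Dividing $\gamma(V)$ into four equal parts, we find $x_1<x_2<x_3<x_4$ in $V$ at which $g^n\gamma$ equals $b,a,b,a$. At these points $g^n\gamma-\tau$ has the strict signs $+,-,+,-$.

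Move the $x_i$ slightly, so as to avoid the finitely many zeros of $f^n\alpha-\tau$. That function then has the same four signs, and hence three zeros. This is impossible, because $f^n\alpha$ has at most two laps. The other implication is symmetric. ∎

Lemma 1 also applies to subintervals of $V$. By the Arzelà–Ascoli theorem, it gives the following compactness property.

(C) Suppose that maps $\psi_j=\gamma_j\circ\alpha_j^{-1}$ come from admissible pairs and are all defined on one closed interval $A$. Then a subsequence converges uniformly on $A$ to a continuous monotone map.

The limit is strictly monotone because of the second implication in the lemma. Property (C) applies in particular to charts.

**Lemma 2.** *There is $\delta_0>0$ such that for every $c\in(a,b)$ there is a $c$-chart whose domain has length $\delta_0/2$.*

*Proof.* We use the standard growth argument for expanding maps. Choose $d$ with $\beta^d\ge6$. By Lemma 1 there is $\delta_0$ with the following property. For a pair of type (i) with $|f^N(V)|<\delta_0$, the interval $f^N(V)$ contains at most one turning point of $f^d$, and $g^N(V)$ contains at most one turning point of $g^d$.

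Such a $V$ splits into at most three intervals on which both $f^{N+d}$ and $g^{N+d}$ are monotone. The longest of them, $V'$, satisfies $|f^{N+d}(V')|\ge2|f^N(V)|$. Starting from $N=0$ and repeating, we find in every interval a pair of type (i) with $|f^N(V)|\ge\delta_0$.

Take such pairs $(f^{N_j},g^{N_j})$ on intervals $V_j$ shrinking to $c$. Along a subsequence, all the $f^{N_j}(V_j)$ contain one interval $A$ of length $\delta_0/2$. By (C), we may also assume that $\psi_j=g^{N_j}\circ(f^{N_j}|_{V_j})^{-1}$ converges on $A$ to a monotone map $\psi$.

For $x\in A$, the point $(x,\psi_j(x))$ is a forward image of $(c_j,c_j)$ for some $c_j\in V_j$, so it lies in $K_{c_j}$. Since $c_j\to c$, we obtain $(x,\psi(x))\in K_c$. ∎

**Lemma 3.** *Every $c_0\in(a,b)$ lies in an open interval $J$, with $\bar J\subset(a,b)$, such that for each $c\in J$ there is a $c$-chart with domain $\bar J$.*

*Proof.* Otherwise, for every large $j$ there is $c_j$ with $|c_j-c_0|<1/j$ such that no $c_j$-chart is defined on $[c_0-1/j,\,c_0+1/j]$. By Lemma 2 and (C), along a subsequence there are $c_j$-charts $\psi_j$ on a common interval $A$ that converge uniformly to a $c_0$-chart $\psi$.

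Choose $n$ with $f^n(A)=I$. The functions $f^n-c_0$ and $g^n\psi-c_0$ have finitely many zeros on $A$, and their product is nonnegative. They therefore change sign at the same interior points of $A$. There is at least one such point $x_0$, since $f^n-c_0$ takes both signs.

Then $x_0$ is not a turning point of $f^n$, and $\psi(x_0)$ is not a turning point of $g^n$. Choose a closed interval $A'\subset A$ with $x_0$ in its interior, such that $f^n$ is monotone on $A'$ and $g^n$ is monotone on a neighbourhood of $\psi(A')$. For large $j$, the map

$$g^n\circ\psi_j\circ(f^n|_{A'})^{-1}$$

is a $c_j$-chart. Its domain $f^n(A')$ is a neighbourhood of $c_0$ that does not depend on $j$. This is a contradiction. ∎

**Lemma 4.** *Let $J$ be as in Lemma 3. If $x\in J$ and $f^n(x)\in J$, then $g^n(x)=f^n(x)$.*

*Proof.* Let $\psi$ be a $c$-chart on $\bar J$, with $c\in J$. The inequality for $n=0$ shows that $\psi(c)=c$ and that $\psi$ is increasing. As in Lemma 3, $\psi$ maps the sign changes of $f^n-c$ in $J$ bijectively onto those of $g^n-c$ in the interval $\psi(J)$. It must therefore send the $i$th sign change to the right of $c$ to the $i$th sign change to the right of $c$, and likewise on the left.

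By (P1), the sign changes of the functions $f^n-c$, taken over all $n$, are dense. Hence the $c$-chart on $\bar J$ is unique; call it $\psi_c$. If $c_j\to c$ in $J$, every subsequential limit of $\psi_{c_j}$ is a $c$-chart. By (C) and uniqueness, $\psi_c$ depends continuously on $c$.

Let $x\in J$ have a dense $f$-orbit. By continuity, $Y=\{\psi_c(x):c\in J\}$ is an interval or a point. For infinitely many $n$ we have $f^n(x)>\sup J$. For these $n$,

$$g^n(\psi_c(x))\ge c>a\qquad\text{for all }c\in J,$$

so $g^n(Y)\ne I$. By (P1), $Y$ is a single point. It contains $\psi_x(x)=x$, and therefore $(x,x)\in K_c$ for all $c\in J$. By density and closedness, this holds for every $x\in J$.

Finally, suppose that $x\in J$, $f^n(x)\in J$ and $g^n(x)\ne f^n(x)$. Since $J$ is open, some $c\in J$ lies strictly between the last two values. This contradicts $(x,x)\in K_c$. ∎

**Proof of Theorem 4.** Assume (7). Let $x\in(a,b)$ have a dense $f$-orbit, and put

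$$D=\{f^n(x):\ n\ge0,\ f^n(x)=g^n(x)\}.$$

Suppose that $D$ meets an interval $J$ from Lemma 3. By Lemma 4, all later visits of the orbit to $J$ also belong to $D$, and these visits are dense in $J$. Thus $\bar D\cap(a,b)$ is open as well as closed in $(a,b)$. It contains $x$, so $\bar D=I$.

For $z\in D$, the point $(z,z)$ is a forward image of $(x,x)$ and so lies in $K_x$. Hence the whole diagonal lies in $K_x$. In particular, $x$ is never strictly between $f(z)$ and $g(z)$, for any $z\in I$. Such points $x$ are dense, so $f=g$.

Now assume that $\operatorname{Fix}(f^n)=\operatorname{Fix}(g^n)$ for all $n$. We deduce (7) by counting crossings, as suggested in [10] for the case where every periodic point is a crossing. Periodic turning points need an extra step. By (P2), these fixed point sets are finite, and the following hold for both maps:

- $f^n(x)-x$ is positive just to the right of $a$;
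- it changes sign at an interior zero $p$ exactly when $p$ is not a turning point of $f^n$;
- it passes from negative to positive at $p$ if $f^n$ is increasing near $p$.

Let $E$ be the finite set consisting of $a$, $b$ and all cycles of either map that contain a turning point of that map. Choose a periodic point in each component of $I\setminus E$, and let $N$ be twice the product of their periods.

Let $n$ be a multiple of $N$. On each component, $f^n(x)-x$ and $g^n(x)-x$ have the same zeros and change sign at all of them. Both pass from negative to positive at the chosen point, so their signs agree throughout. The first part, applied to $f^N$ and $g^N$, gives $f^N=g^N$.

For arbitrary $n$, an interior fixed point of $f^n$ is a turning point of $f^n$ exactly when it is a turning point of $f^{nN}=g^{nN}$. The same is true for $g^n$. Thus $f^n(x)-x$ and $g^n(x)-x$ change sign at the same points, and both start out positive. This is (7). ∎

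**Proof of Theorem 3.** By (1), the two maps have the same functions $C_m$. If $f^m(x)-x$ and $g^m(x)-x$ had strictly opposite signs at some point, Theorem 1 would make $C_m$ both strictly increasing and strictly decreasing nearby. Hence (7) holds.

To reduce to the mixing case we use the Barge–Martin decomposition, as is done in [10]. A fully supported invariant measure makes the recurrent points dense, and hence the periodic points too [15]. By [16] (see also [12]), there is then a possibly empty family of closed intervals $J_i$ with disjoint interiors such that $f^2(J_i)=J_i$, each $f^2|_{J_i}$ is mixing, and $f^2$ is the identity outside their union.

If $t$ is interior to some $J_i$, then $J_i\cap[a,t]$ is not invariant under $f^2$, and full support gives $C_2(t)>0$. If $t\in(a,b)$ is interior to none of them, then $f^2([a,t])\subset[a,t]$ and $C_2(t)=0$. The interiors of the $J_i$ are therefore the components of $\{t\in(a,b):C_2(t)>0\}$, so $f$ and $g$ have the same family. Theorem 4, applied to $f^2$ and $g^2$ on each $J_i$, gives $f^2=g^2$.

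If $f$ is mixing, then $g^2=f^2$ is mixing, and hence so is $g$. Theorem 4 now gives $f=g$. ∎

Three examples show the limits of Theorem 3. All the maps in them preserve normalized Lebesgue measure.

(a) *Mixing cannot be weakened to transitivity.* We use a pair of the kind given in [10]. On $[-1,1]$, let $f(x)=-x$ for $x\le0$ and $f(x)=-T(x)$ for $x\ge0$, and let $g(x)=-f(-x)$. Both maps are transitive and exchange the two halves. For either map, the positive entries of a block are $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ successive $T$-iterates of a uniform point, each alternative having probability $1/2$. The same holds for the absolute values of the negative entries. The number of entries above any threshold thus has the same law for $f$ and $g$, so all the $F_n^k$ agree.

(b) *Continuity cannot be dropped.* Write a point of $[0,2)$ as $s+y$, with $s\in\{0,1\}$ and $y\in[0,1)$, and ignore countable sets. Let $R(y)=1-y$, and let $e(y)$ be the indicator function of $(\frac13,\frac23)$. Put

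$$f(s,y)=\big(s+e(y),\,\{3y\}\big),\qquad g(s,y)=\big(s+e(y),\,R^{e(y)}\{3y\}\big),$$

where $\{\cdot\}$ is the fractional part and the first coordinate is taken modulo 2. These are distinct mixing Markov maps with slopes $\pm3$. The reflection $R$ commutes with $y\mapsto\{3y\}$ and preserves $e$. Consequently both $h_0(s,y)=(s,R^sy)$ and $h_1(s,y)=(s,R^{1-s}y)$ are measure-preserving conjugacies from $f$ to $g$. The first preserves $[0,t]$ for $t\le1$, and the second does so for $t\ge1$. Hence all the $F_n^k$ agree.

(c) *Bounded block lengths do not suffice, even for the tent map.* Fix $n\ge3$. Choose a small closed interval $V\subset(0,\frac12)$ such that $V,T(V),\dots,T^{n-1}(V)$ are pairwise disjoint. Let $\zeta$ be the identity outside $V$, and let it map the three thirds of $V$ onto $V$ with slopes $3,-3,3$. Put $g=T\circ\zeta$.

The blocks of length at most $n$ for $g$ and $T$ coincide, except on components $J$ of the disjoint sets $T^{-i}(V)$ with $i<n$. On such a component, each $g^j$ with $j<n$ is either $T^j$ or $T^j$ composed with a Lebesgue-preserving map of $J$ onto itself. The intervals $T^j(J)$ are pairwise disjoint, because their images under $T^i$ are. So on $J$ each rank is occupied by one fixed coordinate, and that coordinate has the same law for both maps.

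All order statistics up to block length $n$ therefore agree. In particular $C_2>0$ on $(0,1)$, so $g$ is mixing by the decomposition used above. Yet $g\ne T$.

In summary, the order statistics of a continuous interval map with a fully supported invariant measure locate its unstable periodic points as the extrema of the functions (1). Under local regularity, the jumps of the order densities obey the exact law (2), which yields period, rank and multiplier. For mixing piecewise monotone maps the order statistics determine the map, and so do the fixed point sets of the iterates. We do not know whether these two uniqueness results extend to mixing maps with infinitely many laps.

---

[1] D. Auerbach, P. Cvitanović, J.-P. Eckmann, G. Gunaratne and I. Procaccia, Phys. Rev. Lett. **58**, 2387 (1987).

[2] C. Grebogi, E. Ott and J. A. Yorke, Phys. Rev. A **37**, 1711 (1988).

[3] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

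[4] P. So, E. Ott, S. J. Schiff, D. T. Kaplan, T. Sauer and C. Grebogi, Phys. Rev. Lett. **76**, 4705 (1996).

[5] P. Schmelcher and F. K. Diakonos, Phys. Rev. Lett. **78**, 4733 (1997).

[6] D. Pingel, P. Schmelcher and F. K. Diakonos, arXiv:chao-dyn/9801028.

[7] V. Balakrishnan, C. Nicolis and G. Nicolis, J. Stat. Phys. **80**, 307 (1995); C. Nicolis, V. Balakrishnan and G. Nicolis, Phys. Rev. Lett. **97**, 210602 (2006).

[8] M. C. Valsakumar, S. V. M. Satyanarayana and S. Kanmani, *Chaos, Order Statistics and Unstable Periodic Orbits*, arXiv:chao-dyn/9803028.

[9] G. Keller and C. Liverani, J. Stat. Phys. **135**, 519 (2009); A. C. M. Freitas, J. M. Freitas and M. Todd, Adv. Math. **231**, 2626 (2012).

[10] G. Fuhrmann, M. Gröger and A. Passeggi, *Period spectrum and rigidity of interval maps*, arXiv:2610.07435.

[11] P. Massart, Ann. Probab. **18**, 1269 (1990).

[12] S. Ruette, *Chaos on the Interval* (American Mathematical Society, 2017), arXiv:1504.03001.

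[13] E. M. Coven and I. Mulvey, Ergodic Theory Dynam. Systems **6**, 1 (1986).

[14] W. Parry, Trans. Amer. Math. Soc. **122**, 368 (1966).

[15] E. M. Coven and G. A. Hedlund, Proc. Amer. Math. Soc. **79**, 316 (1980).

[16] M. Barge and J. Martin, Proc. Amer. Math. Soc. **94**, 731 (1985).
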